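\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\KM}{\mathbb K}\newcommand{\OM}{\mathbb O}
\newcommand{\FM}{\mathbb F}\newcommand{\EM}{\mathbb E}
\newcommand{\AM}{\mathbb A}
\newcommand{\gG}{\mathfrak g}\newcommand{\bG}{\mathfrak b}
\newcommand{\uG}{\mathfrak u}\newcommand{\tG}{\mathfrak t}
\newcommand{\NG}{\mathfrak N}\newcommand{\SG}{\mathfrak S}
\newcommand{\BC}{\mathcal B}\newcommand{\FC}{\mathcal F}
\newcommand{\HC}{\mathcal H}\newcommand{\LC}{\mathcal L}
\newcommand{\MC}{\mathcal M}\newcommand{\NC}{\mathcal N}
\newcommand{\SC}{\mathcal S}\newcommand{\TC}{\mathcal T}
\newcommand{\NCt}{\widetilde{\mathcal N}}
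\newcommand{\rs}{\mathrm{rs}}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rgc}{\mathrm R\Gamma_c}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

\title{A short proof of the modular Springer correspondence\\
and of the comparison of decomposition matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Juteau attached a simple perverse sheaf on the nilpotent cone to each simple
modular representation of a Weyl group, and showed that this correspondence
preserves decomposition numbers. We deduce both results from Artin's vanishing
theorem and the computation of a top-degree cohomology group on $G/T$. The proof
does not use Fourier inversion, the exactness of the Fourier transform, the
smallness of Grothendieck's map, the properties of intermediate extensions, or
hyperbolic localization.
\end{abstract}

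\section*{Introduction}

\subsection*{Context and overview}

Springer's construction of 1976 \cite{Sp} labels the irreducible characters of a
Weyl group by local systems on nilpotent orbits. In his thesis \cite{Ju1}, Juteau
extended it to modular representations, and located the decomposition matrix of
the Weyl group inside a matrix defined by the geometry of the nilpotent cone. The
purpose of this note is to give a more direct proof of his theorem.

\subsubsection*{Decomposition matrices}

Let $G$ be a connected reductive group over $k=\overline{\FM}_p$, with Lie algebra
$\gG$, nilpotent cone $\NC$ and Weyl group $W$. As in \cite{Ju1}, we suppose that
$\gG$ has a non-degenerate $G$-invariant symmetric bilinear form
$\langle\ ,\ \rangle$. Let $\ell\neq p$ be any prime. Let $\KM$ be a finite
extension of $\mathbb Q_\ell$ containing the $p$-th roots of unity, with ring of
integers $\OM$, uniformizer $\varpi$ and residue field $\FM$. The letter $\EM$
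stands for $\KM$ or $\FM$.

Let $\MC_\EM$ be the category of $G$-equivariant perverse $\EM$-sheaves on $\NC$,
and $\NG_\EM$ the set of isomorphism classes of its simple objects. This set is
indexed by the conjugacy classes of pairs $(x,\rho)$, where $x\in\NC$ and $\rho$ is
a simple representation over $\EM$ of the component group of $C_G(x)$. Each
$L\in\NG_\KM$ has an integral form, that is, a torsion-free equivariant perverse
$\OM$-sheaf $L_\OM$ with $\KM\otimes L_\OM\simeq L$. Its reduction
$\FM L_\OM=\FM\otimes^{\mathbb L}_\OM L_\OM$ lies in $\MC_\FM$ \cite{Ju2}. Likewise,
each $E\in\Irr\KM W$ contains a $W$-stable lattice $E_\OM$. The two families of
decomposition numbers are
\[
d_{L,L'}=[\FM L_\OM:L']\quad(L'\in\NG_\FM),
\qquad
d^W_{E,F}=[\FM\otimes_\OM E_\OM:F]\quad(F\in\Irr\FM W).
\]

\begin{main}[{Juteau \cite[\S6.2 and Theorem 6.3.2]{Ju1}}]
For $\EM=\KM$ and $\EM=\FM$ there is an injection
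$\Psi_\EM:\Irr\EM W\to\NG_\EM$, whose image is the set of simple subobjects of the
Springer sheaf $\SC$. For all $E\in\Irr\KM W$ and $F\in\Irr\FM W$,
\[
d_{\Psi_\KM(E),\Psi_\FM(F)}=d^W_{E,F}.
\]
\end{main}

\subsubsection*{Earlier proofs}

The proof in \cite{Ju1}, and its streamlined form in \cite{Ju3}, follow
Hotta--Kashiwara \cite{HK} and Brylinski \cite{Br}. A representation of $W$ gives a
local system on the regular semisimple set, to which one applies the intermediate
extension and then the Fourier transform. The final deduction is short, but it
rests on four results: Fourier inversion, the $t$-exactness of the transform, the
smallness of Grothendieck's map, and the behaviour of intermediate extensions with
respect to socles, multiplicities and reduction. The constructions of the
correspondence with the Fourier--Sato or Fourier--Laumon transform
\cite{AHJR,Ac2} rely on the analogous theory.

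A second route goes through the functor $\Hom(\SC,-)$; see \cite[\S5]{AHJR}. Its
exactness is derived in \cite{AHR} from that of parabolic restriction, by means of
Braden's hyperbolic localization theorem. One also needs the isomorphism
$\operatorname{End}(\SC)\simeq\EM W$, which comes either from the Fourier transform
or from the Borel--Moore homology of the Steinberg variety \cite{Ri}.

\subsubsection*{The present proof}

To $A\in\MC_\EM$ we attach the cohomology $\Phi(A)$ of its exponential sum along a
generic linear form. This is a representation of the Galois group of $k(\gG)$.
Averaging the sum over a regular semisimple orbit, and reading off the top degree
only, shows at once that $\Phi$ is exact and that
$\dim\Phi(A)=\dim\Hom(A,\SC)$. Since $\Phi(\SC)$ is the regular representation of
$W$, a dimension count gives the correspondence. Decomposition numbers are
preserved because exponential sums commute with reduction. We thus keep the kernel
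of the Fourier transform, but none of the four results listed above is used or
reproved. Even the kernel can be replaced by a hyperplane section (\S\ref{other}).

Several ingredients are borrowed. Integrating over a regular semisimple orbit,
fibred over the flag variety, goes back to Springer \cite{Sp}, and underlies the
compatibility of the Fourier transform with restriction (see \cite{Mi}).
Proposition \ref{springer} is the classical computation of \cite{HK,Br}. The idea
of viewing the Fourier transform on the regular semisimple set as a Schur functor,
represented by $\SC$, is due to Mautner \cite{Ma}, and the formal part of the
argument is modelled on Green \cite[Chapter 6]{Gr}. A related exact functor, built
by hyperbolic localization, appears in \cite{Ac1}. Our contribution is the direct
proof of Proposition \ref{key}, and the observation that no further geometry is
required.

\subsection*{Detailed contents}

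Sections \ref{prelim} and \ref{geom} state the standard facts that we use. Section
\ref{corr} constructs the correspondence, and Section \ref{dec} compares the
decomposition numbers; this completes the proof. In Section \ref{compl} we check
that our maps are those of \cite{Ju1}, recover their values for $GL_n$, and treat
other base fields.

\section{Preliminaries}\label{prelim}

\subsection{Context}

All functors are derived, Tate twists are trivialized, and pull-backs along
projections are left implicit. We write PBCT for proper base change and PROJ for
the projection formula. We also use the following three facts, for a variety $X$
and $C\in D^b_c(X,\EM)$.

\begin{description}
\item[DUAL] If $X$ is smooth and connected of dimension $n$, then
$H^i_c(X,C)\simeq\Hom(C,\EM_X[2n-i])^*$.
\item[TOP] If moreover $\HC^iC=0$ for $i>m$, and $\HC^mC$ is constant with value
$M$, then $H_c^{2n+m}(X,C)\simeq M$. Indeed, sheaves on $X$ have no compactly
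supported cohomology above degree $2n$, and $H^{2n}_c(X,\EM)=\EM$.
\item[ARTIN] If $X$ is affine and $C$ is perverse, then $H^i_c(X,C)=0$ for $i<0$
\cite[\S4.1]{BBD}.
\end{description}

A complex $C$ on a $G$-variety $X$ is called equivariant if its pull-backs along
the action and the projection $G\times X\to X$ are isomorphic. As $G$ is connected,
$\MC_\EM$ is a full subcategory of the category of perverse sheaves on $\NC$,
stable under subquotients. Its objects have finite length.

\subsection{Orthogonality}

Fix a non-trivial character $\FM_p\to\OM^\times$. Let $\LC$ be the associated
Artin--Schreier local system on $\AM^1$, with coefficients in $\OM$, $\KM$ or $\FM$
according to the context. It satisfies
\begin{equation}\label{kernel}
\LC_0\simeq\EM,\qquad \rgc(\AM^1,\LC)=0.
\end{equation}
We write $\LC\langle x,y\rangle$ for its pull-back by the function
$\langle x,y\rangle$.

\begin{lem}\label{orth}
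Let $f:V\to Y$ be a Zariski locally trivial bundle of affine spaces of dimension
$n$, let $i:Z\to Y$ be a closed subvariety, and let $\varphi:V\to\AM^1$ be a
morphism. Suppose that $\varphi$ vanishes on $f^{-1}(Z)$, and is a non-constant
affine function on each fibre over $Y\setminus Z$. Then
$f_!\,\varphi^*\LC\simeq i_*\EM_Z[-2n]$.
\end{lem}

\begin{proof}
By PBCT, the stalk at a closed point outside $Z$ is
$\rgc(\AM^1\times\AM^{n-1},\LC\boxtimes\EM)=0$. Over $Z$, the sheaf $\varphi^*\LC$
is constant, so its direct image with compact supports is $\EM_Z[-2n]$.
\end{proof}

\section{The geometric context}\label{geom}

The facts in this section are classical; see \cite[\S\S6, 10, 13]{Jan}.

\subsection{Notation}

Choose a Borel subgroup $B=TU$, with Lie algebra $\bG=\tG\oplus\uG$. Put
$\BC=G/B$ and $\nu=\dim\BC=\dim\uG$, and write $gx$ for the adjoint action. The
form is $T$-invariant, so it pairs each weight space with the opposite one. Hence
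\begin{equation}\label{perp}
\uG^\perp=\bG,\qquad\text{and we also have}\qquad \bG\cap\NC=\uG .
\end{equation}
Consider the vector bundles over $\BC$
\[
\NCt=\{(gB,x)\mid x\in g\uG\},\qquad
\tilde\gG=\{(gB,y)\mid y\in g\bG\},
\]
and their proper projections $\pi_\NC:\NCt\to\NC$ and $\pi:\tilde\gG\to\gG$.

\subsection{The Springer sheaf}

The variety $\NCt$ is smooth and connected of dimension $2\nu$. The part of
$\NCt\times_\NC\NCt$ lying over the orbit of $(B,wB)$ in $\BC\times\BC$ is a vector
bundle of rank $\nu-l(w)$ over a base of dimension $\nu+l(w)$. So this fibre
product has dimension $2\nu$, which means that $\pi_\NC$ is semi-small. Therefore
the Springer sheaf
\[
\SC=\pi_{\NC!}\,\EM[2\nu]=\pi_{\NC*}\,\EM[2\nu]
\]
is perverse, and belongs to $\MC_\EM$.

\subsection{Regular semisimple elements}\label{rs}

Let $\tG_\rs$ be the set of $h\in\tG$ with $d\alpha(h)\neq0$ for every root
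$\alpha$. It is not empty, even if $p=2$. Indeed, suppose that $d\alpha=0$. By
invariance of the form, $d\alpha^\vee(1)=[e_\alpha,e_{-\alpha}]$ is orthogonal to
$\tG$, hence zero. Then $\alpha$ and $\alpha^\vee$ are both divisible by $p$, which
is impossible since their pairing is $2$.

For $h\in\tG_\rs$, the map $u\mapsto uh$ is an isomorphism from $U$ onto $h+\uG$.
Thus
\[
X_h=\{(gB,z)\mid z\in g(h+\uG)\}\subset\tilde\gG
\]
is a bundle of affine spaces over $\BC$, and $g\mapsto(gB,gh)$ identifies it with
$G/T$. In particular, $X_h$ is smooth and connected of dimension $2\nu$.

The set $\gG_\rs=G\tG_\rs$ is open and dense in $\gG$. Above it, $\pi$ is the
connected Galois covering $G/T\times\tG_\rs\to\gG_\rs$, with group $W$. Fix a
geometric generic point $\bar\eta$ of $\gG$ and a point of $\tilde\gG$ above it.
This gives a surjection from the absolute Galois group $\Gamma$ of $k(\gG)$ onto
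$W$. We call its kernel $\Gamma'$.

\section{Springer correspondence for $\EM W$}\label{corr}

\subsection{Two exponential sums}

For a complex $A$ on $\NC$, with coefficients in $\KM$, $\OM$ or $\FM$, put
\[
\wh A=\pr_!\bigl(A\otimes\LC\langle x,y\rangle\bigr),
\qquad\text{where }\pr:\NC\times\gG\to\gG,\quad(x,y)\mapsto y .
\]
Its stalk at $y$ is $\wh A_y=\rgc(\NC,A\otimes\LC\langle -,y\rangle)$. If $A$ is
equivariant, then so is $\wh A$, by PBCT and the invariance of the form.

\begin{prop}\label{springer}
We have $\wh\SC\simeq\pi_!\,\EM$.
\end{prop}

\begin{proof}
By PBCT and PROJ, $\wh\SC$ is the direct image with compact supports of
$\LC\langle x,y\rangle[2\nu]$ along
\[
\NCt\times\gG\xrightarrow{\ f\ }\BC\times\gG\longrightarrow\gG .
\]
The fibre of $f$ over $(gB,y)$ is $g\uG$. By \eqref{perp}, the linear form
$\langle-,y\rangle$ is zero on it exactly when $y\in g\bG$. So Lemma \ref{orth}
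gives $f_!\,\LC\langle x,y\rangle[2\nu]\simeq\EM_{\tilde\gG}$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Let $A\in\MC_\EM$, and let $h$ be a closed point of $\gG_\rs$. Then
\[
H^i(\wh A_h)=0\quad\text{for }i\neq0,\qquad H^0(\wh A_h)\simeq\Hom(A,\SC)^* .
\]
\end{prop}

\begin{proof}
The variety $\NC$ is affine and $A\otimes\LC\langle-,h\rangle$ is perverse, so
ARTIN gives the vanishing for $i<0$. For the rest, we may assume by equivariance
that $h\in\tG_\rs$.

Consider the projection $f:X_h\times\NC\to\BC\times\NC$. Its fibre over $(gB,x)$ is
the affine space $g(h+\uG)$. By \eqref{perp}, the function
$z\mapsto\langle x,z\rangle$ is constant on this fibre exactly when $x\in g\bG$.
Since $x$ is nilpotent, this means that $x\in g\uG$, and then the constant is zero.
So Lemma \ref{orth} applies with $Z=\NCt$, and we get
\begin{equation}\label{average}
\begin{array}{rcll}
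\rgc(X_h,\pi^*\wh A)
&\simeq&\rgc(X_h\times\NC,\ A\otimes\LC\langle x,z\rangle)&\text{by PBCT}\\[2pt]
&\simeq&\rgc(\BC\times\NC,\ A\otimes f_!\,\LC\langle x,z\rangle)&\text{by PROJ}\\[2pt]
&\simeq&\rgc(\NCt,\pi_\NC^*A)[-2\nu]&\text{by Lemma \ref{orth}.}
\end{array}
\end{equation}

The cohomology sheaves of $\pi^*\wh A$ on $X_h=G/T$ are constant, with values
$H^i(\wh A_h)$. Indeed, they become constant on $G$ by equivariance, and $G\to G/T$
is a locally trivial fibration with connected fibres. Now let $m$ be any integer
such that $H^i(\wh A_h)=0$ for all $i>m$. Then
\[
\begin{array}{rcll}
H^m(\wh A_h)
&\simeq&H_c^{4\nu+m}(X_h,\pi^*\wh A)&\text{by TOP}\\[2pt]
&\simeq&H_c^{2\nu+m}(\NCt,\pi_\NC^*A)&\text{by \eqref{average}}\\[2pt]
&\simeq&\Hom(\pi_\NC^*A,\EM[2\nu-m])^*&\text{by DUAL}\\[2pt]
&\simeq&\Hom(A,\SC[-m])^*&\text{by adjunction.}
\end{array}
\]
If $m>0$, the last group is zero, because $A$ and $\SC$ are perverse. By descending
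induction, $H^m(\wh A_h)=0$ for all $m>0$. We may therefore take $m=0$, which gives
the last assertion.
\end{proof}

\subsection{The correspondence}

For $A\in\MC_\EM$, consider the representation of $\Gamma$
\[
\Phi(A)=H^0(\wh A_{\bar\eta}).
\]
The cohomology sheaves of $\wh A$ are local systems on a dense open subset of
$\gG_\rs$. So, by Proposition \ref{key}, $\wh A_{\bar\eta}$ is concentrated in
degree $0$, and the two propositions have the following consequences.
\begin{enumerate}
\item[(a)] The functor $\Phi$ is exact.
\item[(b)] We have $\dim\Phi(A)=\dim\Hom(A,\SC)$ for all $A\in\MC_\EM$.
\item[(c)] The representation $R=\Phi(\SC)$ is the space of $\EM$-valued functions
on $\Gamma/\Gamma'=W$.
\end{enumerate}

\begin{theo}\label{th:corr}
The group $\Gamma$ acts on each $\Phi(A)$ through $W$. The functor $\Phi$ induces a
bijection from $\{L\in\NG_\EM\mid\Phi(L)\neq0\}$ onto $\Irr\EM W$.
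\end{theo}

\begin{proof}
Let $f:A\to\SC$ satisfy $\Phi(f)=0$, and let $I\subset\SC$ be its image. Then
$\Phi(I)=0$ by (a), so $\Hom(I,\SC)=0$ by (b), and $f=0$. Using (c) and Frobenius
reciprocity, we obtain injections
\[
\Hom(A,\SC)\ \overset{\Phi}{\hookrightarrow}\ \Hom_\Gamma(\Phi(A),R)
\ \simeq\ \Hom_{\Gamma'}(\Phi(A),\EM)\ \subset\ \Phi(A)^* .
\]
By (b), they are all bijective. Hence $\Gamma'$ acts trivially on $\Phi(A)$, and
every $W$-morphism $\Phi(A)\to R$ comes from a morphism $A\to\SC$.

Let $L$ be simple with $\Phi(L)\neq0$. Choose a simple quotient $M$ of $\Phi(L)$,
and embed it in the regular representation $R$. The composite $\Phi(L)\to M\to R$
is $\Phi(f)$ for some non-zero $f:L\to\SC$. As $L$ is simple, $f$ is a
monomorphism, so $\Phi(f)$ is injective by (a). Thus $\Phi(L)\simeq M$ is simple.

Suppose that $L'$ is simple and $\Phi(L')\simeq M$. The same argument embeds $L'$
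in $\SC$ in such a way that $\Phi(L')$ is the same submodule $M$ of $R$. By (a),
$\Phi(L\cap L')=M\neq0$. Hence $L=L'$ as subobjects of $\SC$.

Finally, every simple $\EM W$-module is a composition factor of $R=\Phi(\SC)$. By
(a), it is therefore isomorphic to $\Phi(L)$ for some composition factor $L$ of
$\SC$.
\end{proof}

We define $\Psi_\EM:\Irr\EM W\to\NG_\EM$ to be the inverse of this bijection. By
(b), its image is the set of simple subobjects of $\SC$. Applying $\Phi$ to a
composition series, we find
\begin{equation}\label{mult}
[A:\Psi_\EM(M)]=[\Phi(A):M]\qquad(A\in\MC_\EM,\ M\in\Irr\EM W).
\end{equation}

\section{Decomposition matrices}\label{dec}

\begin{theo}\label{th:d}
Let $L\in\NG_\KM$, with any integral form $L_\OM$, and let $F\in\Irr\FM W$. Then
\[
[\FM L_\OM:\Psi_\FM(F)]=
\begin{cases}
d^W_{E,F}&\text{if }L=\Psi_\KM(E),\\
0&\text{if $L$ is not in the image of }\Psi_\KM.
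\end{cases}
\]
\end{theo}

\begin{proof}
Let $\Lambda^i=H^i\bigl((\wh{L_\OM})_{\bar\eta}\bigr)$, a finitely generated
$\OM$-module with an action of $\Gamma$. The functor $A\mapsto\wh A$ commutes with
extension of scalars and with reduction. So $\KM\otimes\Lambda^0\simeq\Phi(L)$, and
we have $\Gamma$-equivariant exact sequences
\[
0\longrightarrow\Lambda^i/\varpi\Lambda^i\longrightarrow
H^i\bigl((\wh{\FM L_\OM})_{\bar\eta}\bigr)\longrightarrow
\ker(\varpi:\Lambda^{i+1}\to\Lambda^{i+1})\longrightarrow0 .
\]
Since $\FM L_\OM\in\MC_\FM$, the middle term is zero for $i\neq0$. The case $i=-1$
shows that $\Lambda^0$ is torsion-free, so it is a $W$-stable lattice in $\Phi(L)$.
The case $i=1$ shows that $\Lambda^1=0$, by Nakayama's lemma. The case $i=0$ then
gives $\Lambda^0/\varpi\Lambda^0\simeq\Phi(\FM L_\OM)$. By \eqref{mult},
\[
[\FM L_\OM:\Psi_\FM(F)]=[\Lambda^0/\varpi\Lambda^0:F].
\]
It remains to recall that $\Phi(L)\simeq E$ if $L=\Psi_\KM(E)$, and that
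$\Phi(L)=0$ if $L$ is not in the image of $\Psi_\KM$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

\section{Complements}\label{compl}

\subsection{Comparison with Juteau's definition}

Let $\FC$ be the Fourier--Deligne transform of $\gG$, let $j:\gG_\rs\to\gG$ be the
inclusion, and let $\underline M$ be the local system on $\gG_\rs$ attached to a
representation $M$ of $W$. The correspondence is defined in \cite{Ju1} by
$\TC(M)=\FC(j_{!*}\underline M[\dim\gG])$. To compare it with ours we must of
course use the objects in this formula, but nothing above depends on the
comparison. Recall that $\FC$ is an auto-equivalence of the category of perverse
sheaves on $\gG$, with inverse $\FC\circ(-1)^*$ \cite[\S\S1.2--1.3]{La1}.

Let $M\in\Irr\EM W$ and $L=\Psi_\EM(M)$. Then $\FC(L)=\wh L[\dim\gG]$ is a simple
perverse sheaf with generic stalk $M[\dim\gG]$, so it is
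$j_{!*}\underline M[\dim\gG]$. The latter is invariant under $-1$, since
$(gT,h)\mapsto(gT,-h)$ commutes with $W$. Hence $\Psi_\EM(M)\simeq\TC(M)$.

The statement in \cite{Ju1} uses the particular torsion-free perverse sheaf
$\TC(E_\OM)$. Outside $\NC$ it is both torsion and torsion-free, hence zero. It is
thus an integral form of $\Psi_\KM(E)$, to which Theorem \ref{th:d} applies.

\subsection{The case of $GL_n$}

For $G=GL_n$, both $\NG_\KM$ and $\NG_\FM$ are indexed by the partitions of $n$. In
the present normalization, the classical correspondence sends the Specht module
$S^\lambda$ to the conjugate partition $\lambda'$. The triangularity argument of
\cite[\S6.4]{Ju1} then determines $\Psi_\FM$.

\begin{cor}
If $\mu$ is $\ell$-regular and $D^\mu$ is the corresponding simple
$\FM\SG_n$-module, then $\Psi_\FM(D^\mu)=\mu'$.
\end{cor}

\begin{proof}
Let $\kappa=\Psi_\FM(D^\mu)$. By Theorem \ref{th:d}, we have
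$d_{\lambda,\kappa}=[S^{\lambda'}:D^\mu]$ for every $\lambda$. Consider the set of
$\lambda$ for which this number is non-zero, with the dominance order. Looking at
supports on the left-hand side, we see that it has least element $\kappa$. On the
right-hand side, $[S^\mu:D^\mu]=1$, and $[S^{\lambda'}:D^\mu]\neq0$ implies
$\lambda'\leqslant\mu$ \cite[\S12]{Jam}. So its least element is $\mu'$.
\end{proof}

\subsection{Other base fields}\label{other}

In Sections \ref{prelim}--\ref{dec} we used only three properties of $\LC$: it is
defined over $\OM$, it satisfies \eqref{kernel}, and it gives $H^i(\wh A_h)=0$ for
$i<0$ when $A$ is perverse. Let now $k$ be any algebraically closed field of
characteristic different from $\ell$, and drop the assumption on roots of unity.
Following Laumon \cite{La2}, take $\LC=v_*\EM$, where
$v:\AM^1\setminus\{1\}\to\AM^1$ is the inclusion.

This complex is defined over $\OM$, and its stalk at $0$ is $\EM$. The complex
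$\rgc(\AM^1,\LC)$ is dual, up to shift, to $\mathrm R\Gamma(\AM^1,v_!\EM)=0$. Put
$H=\{x\in\NC\mid\langle x,h\rangle=1\}$. The triangle
$\EM\to\LC\to\EM_{\{1\}}[-1]$ gives a triangle
\[
\rgc(\NC,A)\longrightarrow\wh A_h\longrightarrow\rgc(H,A)[-1]\rightsquigarrow .
\]
Both $\NC$ and $\NC\setminus H$ are affine, so ARTIN shows that the outer terms lie
in degrees $\geqslant0$. Thus Theorems \ref{th:corr} and \ref{th:d} hold over $k$
for this kernel, with the same proofs. This includes the case $k=\mathbb C$.

\end{document}
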